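# Semistability at infinity for constant scalar curvature Kähler cusps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a smooth connected divisor in a compact Kähler manifold $X$. Suppose that the pair has no holomorphic vector fields and that $X\setminus D$ carries a constant scalar curvature Kähler (cscK) metric of Poincaré type. We prove that every small polarised deformation of the pair carries a complete cscK metric of finite volume, with no condition on the deformed divisor. For rational classes, this metric is of Poincaré type exactly when the deformed divisor is K-polystable. Otherwise the complex structure of the cross-section jumps at infinity.

As a consequence, every polarised manifold with a smooth cscK degeneration is the divisor at infinity of a complete cscK manifold of finite volume and bounded curvature. In particular, such a divisor need not admit any extremal metric.

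## 1. Introduction

Let $X$ be a compact Kähler manifold of dimension $n\ge2$, with a Kähler class $\Omega$ and a smooth connected divisor $D$. A Kähler metric on $X\setminus D$ is of *Poincaré type* in the class $\Omega$ if it satisfies two conditions. First, in coordinates where $D=\{z=0\}$, it is uniformly equivalent to
$$\frac{i\,dz\wedge d\bar z}{|z|^2\log^2|z|^2}+\sum_j i\,dw_j\wedge d\bar w_j .$$
Second, it differs from a smooth form in $\Omega$ by $dd^c$ of a function that is $O(\log(-\log|z|^2))$ and has bounded derivatives of every positive order. The Kähler–Einstein metrics of Kobayashi [Ko] and Tian–Yau [TY] are of this type. Such metrics are also the standard candidates for the complete pieces into which, in Donaldson's conjectural picture [Do2], an unstable manifold should break.

Auvray [Au2] proved that a cscK metric of Poincaré type converges exponentially to the product of a hyperbolic cusp with a cscK metric on $D$, and likewise for extremal metrics. The divisor must therefore carry a canonical metric of its own. This is an obstacle to any deformation theory. On a compact manifold without holomorphic vector fields, the cscK condition is open [LS]. But $D$ may have vector fields even when the pair $(X,D)$ has none, and a small deformation of $D$ may then be strictly K-semistable.

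This leaves two questions. Does a complete cscK metric survive such a deformation? And does the conclusion of Auvray's theorem hold for all complete cscK metrics of finite volume and bounded curvature? We answer the first positively and the second negatively. Our main result is the following.

**Theorem 1.1.** *Suppose that $X\setminus D$ carries a cscK metric of Poincaré type in $\Omega$, and that no nonzero holomorphic vector field on $X$ is tangent to $D$. Let $(X_s,D_s)$ be a smooth deformation of $(X,D)$ along which $\Omega$ remains of type $(1,1)$. Then for all small $s$ there is a complete cscK metric $\varpi_s$ on $X_s\setminus D_s$, of finite volume and bounded curvature. It differs from a smooth form in $\Omega$ by $dd^c$ of a function that is $O(\log(-\log|z|^2))$. Moreover:*

1. *Up to a diffeomorphism, the end of $\varpi_s$ is asymptotic to the product of a hyperbolic cusp with a path of Kähler metrics on $D_s$, in the sense of (4.4). This path is precompact modulo diffeomorphisms, and all its limits are cscK manifolds.*
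2. *If $\Omega|_D$ is rational, the limit is unique up to isomorphism, and the following are equivalent:*
   - *$\varpi_s$ is of Poincaré type;*
   - *$X_s\setminus D_s$ carries some cscK metric of Poincaré type in $\Omega$;*
   - *$D_s$ carries a cscK metric in $\Omega|_{D_s}$.*

Since $D_s$ is a small deformation of a cscK manifold, the last condition is equivalent to K-polystability of $D_s$, by [Sz2], [Or, Theorem A.1] and [BDL].

Call a polarised manifold $(Z,L)$ *analytically K-semistable* if there is a smooth polarised family over a disc whose central fibre $(Z_0,L_0)$ is cscK and whose other fibres are isomorphic to $(Z,L)$. All such manifolds occur at infinity.

**Theorem 1.2.** *Let $(Z,L)$ be analytically K-semistable, and let $p$ be a point of a compact curve $\Gamma$ of genus at least two. There is a blow-up $X$ of $\Gamma\times Z$ at finitely many points away from $D=\{p\}\times Z$ such that $X\setminus D$ carries a complete cscK metric of finite volume and bounded curvature. Its cross-section at infinity is $Z_0$.*

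*In particular, there is such a metric on the complement of a smooth divisor $D$ in a projective threefold, where $D$ has no extremal metric in any Kähler class.*

Dimension three is the lowest possible, since every compact curve is cscK.

Complete extremal metrics that are not of Poincaré type were found on ruled surfaces by Székelyhidi [Sz1] and by Apostolov–Auvray–Sektnan [AAS]. Sektnan [Se] showed that vector fields on $D$ obstruct perturbations among metrics of Poincaré type, and suggested that further asymptotics should occur. The closest result to ours is due to Addison [Ad]. He works on the product of a punctured disc with a fixed cscK manifold, varies the Kähler class, and restores constant scalar curvature by twisting along the flow of a holomorphic vector field. In all these works the divisor is extremal, and its complex structure does not change along the end.

A jump of complex structure in a compact setting appears in the work of Sektnan–Spotti [SS]. Theorem 1.2 contrasts with the theorem of Sun–Zhang [SZ], which excludes semistability at infinity for asymptotically conical Calabi–Yau metrics.

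We now describe the proof of Theorem 1.1. When $D_s$ is not cscK, we cannot look for $\varpi_s$ as a bounded perturbation of a metric of Poincaré type. The argument has three steps.

First, we let the cross-section move along a path $x(t)$ in the Kuranishi space of $D$, where $t$ measures distance along the cusp. The path stays in one orbit of the complexified isometry group of $D$. The unknown is its velocity $\xi(t)$, which remains small although the total displacement in the group may be infinite. Here we use the form of the Kuranishi model due to Dervan–Hallam [DH] and Ortu [Or], in which the slice remains holomorphic and the Kähler form is corrected.

Second, we solve the equation by a fixed point theorem, with a cut-off that stops $x(t)$ before it leaves a small ball.

Third, we show that the cut-off is never used. The equation forces $x(t)$ to follow the moment map flow up to an error that is small relative to the moment map itself. We deduce that a Kähler potential on the Kuranishi space almost decreases along the path, and this traps the path near the origin.

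### Outline

Section 2 collects what we need about metrics of Poincaré type and about deformations of the divisor and of the pair. Section 3 contains the linear theory and the expansion of the scalar curvature. In Section 4 we prove Theorems 1.1 and 1.2.

## 2. Preliminaries

We write $d^c=Jd$, so that $dd^c=2i\partial\bar\partial$. Laplacians are nonnegative, and $\mathrm{Scal}$ is the Riemannian scalar curvature. At a cscK metric, the linearisation of $\mathrm{Scal}$ in the Kähler potential is $-\mathbb L$, where
$$\mathbb L=\Delta^2+2\langle \mathrm{Ric},dd^c\,\cdot\,\rangle .$$
This is a positive multiple of $\mathcal D^*\mathcal D$, with $\mathcal D=\bar\partial\nabla^{1,0}$.

Until §4.4 we assume the hypotheses of Theorem 1.1. We write $M=X\setminus D$, and denote the given cscK metric by $\omega_0$ and its scalar curvature by $\widehat S$.

### 2.1. Metrics of Poincaré type

We describe the end as in [Au1]. Fix a tubular neighbourhood of $D$ and a Hermitian metric on the normal bundle, with unit circle bundle $\Sigma\to D$. For a normal vector $\zeta$ put $t=\log(-\log|\zeta|^2)$. After scaling the Hermitian metric, the end of $M$ is $\{t\geq 0\}=[0,\infty)\times\Sigma$. Extend $t$ smoothly to $M$, with values in $[-1,0)$ off the end. Fix a cut-off function $\chi(t)$ equal to $0$ for $t\le1$ and to $1$ for $t\ge2$.

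Let $\eta$ be $-2$ times a connection form on $\Sigma$, and put $\vartheta=e^{-t}\eta$. We omit pull-backs from $D$ in the notation. An almost complex structure $I$ on $D$ defines one on the end, denoted $\hat J(I)$, which sends $dt$ to $\vartheta$ and acts by $I$ on forms pulled back from $D$. For a circle-invariant function $\psi$, this structure gives
$$dd^c\psi=(\ddot\psi-\dot\psi)\,dt\wedge\vartheta+dt\wedge d_D^c\dot\psi+d_D\dot\psi\wedge\vartheta+dd_D^c\psi+e^{-t}\dot\psi\,d\eta. \tag{2.1}$$

We measure tensors with a metric equal to $dt^2+\vartheta^2+g_D$ on the end, where $g_D$ is a fixed metric on $D$. For smooth tensors, an estimate $O(e^{-\lambda t})$ includes derivatives. Hölder norms are taken in quasi-coordinates, that is, after unwrapping the circle.

For $\tau\ge0$ let $M_\tau=\{|t-\tau|\le1\}$. Fix $\alpha\in(0,1)$, and let $C^{k,\alpha}_\lambda$ be the space with norm $\sup_\tau e^{-\lambda\tau}\|\cdot\|_{C^{k,\alpha}(M_\tau)}$. A bar denotes the average over the circles. Since these have length $O(e^{-t})$,
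$$\sup_{M_\tau}|U-\bar U|\le Ce^{-\tau}\sup_{M_\tau}|dU|\qquad(\tau\geq 1). \tag{2.2}$$

**Theorem 2.1** (Auvray [Au2, Theorems 3 and 4]). *If $X\setminus D$ has an extremal metric of Poincaré type in $\Omega$, then $D$ has an extremal metric in $\Omega|_D$. For a cscK metric $\omega_0$ of Poincaré type, there are $a>0$, $\delta_0\in(0,1]$ and a cscK metric $\sigma\in\Omega|_D$ such that*
$$\omega_0=a\,dt\wedge\vartheta+\sigma+O(e^{-\delta_0t}).$$

The scalar curvature of $\sigma$ is therefore $\widehat S_D=\widehat S+2/a$.

### 2.2. Deformations of the divisor

Let $K$ be the group of Hamiltonian isometries of $(D,\sigma)$. Let $\mathfrak h=\ker\mathbb L_D\subset C^\infty(D,\mathbb R)$ be the space of Killing potentials, including the constants. We use the inner product $\int_D\xi\xi'\sigma^{n-1}$, and write $\Pi$ for the orthogonal projection onto $\mathfrak h$.

We use the symplectic version of Kuranishi's slice [Ku]; see [CS, §6] and [Sz2, proof of Proposition 7]. There are a ball $V$ in a unitary representation of $K$, and a holomorphic $K$-equivariant embedding $x\mapsto I_x$ of $V$ into the space of $\sigma$-compatible almost complex structures, with the following properties.

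- $I_0$ is the complex structure of $D$. The tangent space of the slice at $I_0$ is orthogonal to the complexified Hamiltonian orbit, so that $\mathrm{Scal}(\sigma,I_x)=\widehat S_D+O(|x|^2)$.
- Every compatible integrable structure close to $I_0$ is carried to some $I_x$, with $x$ small, by a diffeomorphism close to the identity.

Let $V^{\rm int}\subset V$ be the $K$-invariant analytic set on which $I_x$ is integrable. We shrink $V$ when necessary. As in [Or, §2.3], we now correct the Kähler form.

**Lemma 2.2.** *There are smooth maps $x\mapsto\varphi_x\in\mathfrak h^\perp$ and $\mu:V\to\mathfrak h$, both $O(|x|^2)$, such that for $x\in V^{\rm int}$ the metric $\sigma_x=\sigma+dd^c_{I_x}\varphi_x$ satisfies*
$$\mathrm{Scal}(\sigma_x,I_x)=\widehat S_D+\mu(x).$$

*Proof.* For any $x\in V$, let $g_{x,\varphi}$ be the symmetric part of $(\sigma+dd^c_{I_x}\varphi)(\cdot,I_x\cdot)$. At the origin, the derivative of $\mathrm{Scal}(g_{x,\varphi})-\widehat S_D-\mu$ in $(\varphi,\mu)\in\mathfrak h^\perp\times\mathfrak h$ is the isomorphism $-\mathbb L_D\varphi-\mu$. The derivative in $x$ vanishes. The implicit function theorem and elliptic regularity give the claim. ∎

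Let $\xi\in\mathfrak h$, and let $Y=Y(x,\xi)$ be its gradient for the metric $(\sigma,I_x)$. For integrable $I$ and any vector field $W$, one has $\mathcal L_{IW}I=I\mathcal L_WI$. Since the slice is holomorphic and equivariant, it follows that
$$(dI)_x(B_\xi x)=-\mathcal L_{Y}I_x\qquad(x\in V^{\rm int}),$$
where the Hermitian operator $B_\xi$ is $\pm i$ times the infinitesimal action of $\xi$. Constants act trivially.

Now let $\xi(t)$ be a continuous path in $\mathfrak h$, and let $x(t)$ solve
$$\dot x=B_{\xi(t)}x,\qquad x(0)\in V^{\rm int}. \tag{2.3}$$
As long as the solution stays in $V$, it stays in $V^{\rm int}$. Let $f_t$ be the flow on $D$ of the vector field $Y(x(t),\xi(t))$. The identity above, together with $\mathcal L_Y\sigma=dd^c_{I_x}\xi$, gives
$$f_t^*I_{x(t)}=I_{x(0)},\qquad f_t^*\sigma_{x(t)}=\sigma+dd^c\psi_t, \tag{2.4}$$
where
$$\psi_t=\int_0^t\xi(\tau)\circ f_\tau\,d\tau+\varphi_{x(t)}\circ f_t .$$
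Thus (2.3) describes a path of Kähler metrics on one complex manifold. Its velocity is $\dot\psi_t=k(x,\xi)\circ f_t$, where
$$k(x,\xi)=\xi+Y\varphi_x+(d\varphi)_x(B_\xi x)=\xi+O(|x|^2|\xi|).$$

**Lemma 2.3.** *There is a function $E$ on $V^{\rm int}$, with $C^{-1}|x|^2\le E(x)\le C|x|^2$, such that along any solution of (2.3), $E(x(t))$ differs by a constant from the K-energy of $f_t^*\sigma_{x(t)}$. In particular,*
$$\frac d{dt}E(x(t))=-\int_Dk(x,\xi)\,\mu(x)\,\sigma_x^{n-1}=-\langle\xi,\mu(x)\rangle+O\big(|x|^2|\xi||\mu(x)|\big). \tag{2.5}$$

*Proof.* The $L^2$ Kähler form on the space of almost complex structures pulls back to a $K$-invariant Kähler form on $V$. Choose an invariant potential $\rho$ for it. After subtracting the pluriharmonic terms of order at most two, $\rho$ is a positive definite Hermitian form plus $O(|x|^3)$.

Up to sign, $x\mapsto d\rho_x(B_\xi x)$ is the Hamiltonian of $\xi$ that vanishes at the origin. The theorem of Donaldson and Fujiki [Do1, Fu] identifies this Hamiltonian. It gives a universal constant $c_0\neq0$ such that
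$$c_0\,d\rho_x(B_\xi x)=-\int_D\xi\,\big(\mathrm{Scal}(\sigma,I_x)-\widehat S_D\big)\,\sigma^{n-1}\qquad(x\in V^{\rm int}).$$
The right side is the derivative of the K-energy of $f_t^*\sigma$. For constant $\xi$ this path is a geodesic, so the K-energy is convex along it. The function $\rho$ is also convex along the flow of $B_\xi$. Hence $c_0>0$.

Define $E(x)$ as $c_0\rho(x)$ plus the K-energy of $\sigma_x$ relative to $\sigma$ on $(D,I_x)$. The second term is $O(|x|^4)$, since both $\varphi_x$ and $\mathrm{Scal}-\widehat S_D$ are $O(|x|^2)$. The cocycle property of the K-energy completes the proof. ∎

### 2.3. Deformations of the pair

**Lemma 2.4.** *The pairs $(X_s,D_s)$ can be identified smoothly with $(X,D)$ so that the complex structures $J_s$ converge to $J_0$ as $s\to0$, and $J_s|_D=I_{x_s}$ with $x_s\to0$. For small $s$ there are $J_s$-Kähler metrics $\omega_s$ of Poincaré type in $\Omega$, converging locally to $\omega_0$, such that, uniformly in $s$,*
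$$J_s=\hat J(I_{x_s})+O(e^{-t}),\qquad\omega_s=a\,dt\wedge\vartheta+\sigma+O(e^{-\delta_0t}). \tag{2.6}$$

We will use the convergence and the uniformity only for a fixed finite number of derivatives.

*Proof.* The theorems of Ehresmann and Kodaira–Spencer give a trivialisation of the family of pairs, and smooth closed $J_s$-invariant forms $\kappa_s\in\Omega$ converging to $\kappa_0$. Apply Moser's theorem and the slice theorem on $D$, and extend the resulting diffeomorphisms to $X$. This arranges $J_s|_D=I_{x_s}$. A further small diffeomorphism fixing $D$ makes the complex structure of the normal bundle independent of $s$. By the $dd^c$-lemma on $D$, we may also assume $\kappa_s|_D=\sigma$. We do not need $\kappa_s$ to be positive.

Let $(z,w)$ be $J_s$-holomorphic coordinates with $D=\{z=0\}$. In a local unitary frame of the normal bundle, $z=b\zeta+O(|\zeta|^2)$ and $w=w|_D+O(|\zeta|)$, where $b$ is a nowhere vanishing local function on $D$. Hence
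$$-2e^{-t}\,dz/z=dt+i\vartheta+O(e^{-t}),\qquad dw=d(w|_D)+O(e^{-t}).$$
This proves the first formula in (2.6). Similarly, $\kappa_s=\sigma+O(e^{-t})$.

Write $\omega_0=\kappa_0+dd^c(v-a\chi t)$. All derivatives of $v$ of positive order are bounded, and $dd^cv=O(e^{-\delta_0t})$. By (2.2), applied also to derivatives, $v-\bar v=O(e^{-t})$.

The component of (2.1) along $D$ now shows that $\bar v=c(t)+O(e^{-\delta_0t})$ for some function $c$. The $dt\wedge\vartheta$ component gives $\ddot c-\dot c=O(e^{-\delta_0t})$. Since $\dot c$ is bounded, $\dot c=O(e^{-\delta_0t})$. Thus $dv=O(e^{-\delta_0t})$, and
$$\omega_s=\kappa_s+dd^c_{J_s}(v-a\chi t)$$
has the required properties. ∎

## 3. The scalar curvature along the cusp

Our unknown is a pair $w=(\xi,u)$. Here $\xi:\mathbb R\to\mathfrak h$ is locally $C^{3,\alpha}$ and vanishes for $t\le1$, and $u$ is a locally $C^{4,\alpha}$ function on $M$. Put
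$$|w|_\tau=\|\xi\|_{C^{3,\alpha}[\tau-1,\tau+1]}+\|u\|_{C^{4,\alpha}(M_\tau)},\qquad\|w\|=\sup_\tau|w|_\tau .$$
To $w$ we associate the function $U_w=u+\int_0^t\xi$ on $M$. For a function $f$ we write $|f|_\tau=\|f\|_{C^{0,\alpha}(M_\tau)}$.

### 3.1. The linearised equation

Let $\mathbb L$ be the operator of $\omega_0$. By Theorem 2.1, up to an operator with coefficients $O(e^{-\delta_0t})$, it commutes with the circle action on the end, and acts on invariant functions as the operator of the product metric:
$$\mathbb L_{\rm cyl}=P^2+2P(\Delta_D+a^{-1})+\mathbb L_D,\qquad P=a^{-1}(\partial_t-\partial_t^2).$$
Replacing $\partial_t$ by $\nu\in\mathbb C$ gives an operator $\mathbb L(\nu)$ on $D$. We call $\nu$ an *indicial root* if $\mathbb L(\nu)$ is not invertible. Each vertical strip of finite width contains finitely many roots.

At a root, pair the equation $\mathbb L(\nu)h=0$ with $\bar h$. This shows that $q=\nu(1-\nu)/a$ satisfies $q^2+bq+c=0$ with $b>0$ and $c\ge0$, so $\operatorname{Re}q\le0$. On the other hand,
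$$a\operatorname{Re}q=\operatorname{Re}\nu\,(1-\operatorname{Re}\nu)+(\operatorname{Im}\nu)^2 .$$
Thus $0$ and $1$ are the only roots with $0\le\operatorname{Re}\nu\le1$.

The kernel of $\mathbb L(0)$ is $\mathfrak h$, and the operator
$$A=\Pi\,\mathbb L'(0)|_{\mathfrak h}=\tfrac2a\,\Pi(\Delta_D+a^{-1})|_{\mathfrak h} \tag{3.1}$$
is positive definite. Hence $\mathbb L(\nu)^{-1}$ has a simple pole at $0$.

Fix $0<\delta\le\delta_0/4$ such that $0$ is the only root with $|\operatorname{Re}\nu|\le\delta$. For functions and for pairs, define
$$[\,\cdot\,]_\tau=\sup_{t\geq 0}e^{-\delta|t-\tau|}\,|\cdot|_t .$$

**Theorem 3.1** (Sektnan [Se, Theorem 3.1]). *If $\lambda$ is not the real part of an indicial root, then $\mathbb L:C^{4,\alpha}_\lambda\to C^{0,\alpha}_\lambda$ is Fredholm. Its image is the $L^2$-annihilator of the kernel of $\mathbb L$ on $C^{4,\alpha}_{1-\lambda}$.*

Fix a smooth function $\beta\ge0$, supported in $\{t<0\}$, with $\int\beta\,\omega_0^n=1$.

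**Proposition 3.2.** *There is a linear map $G$, sending $f\in C^{0,\alpha}_\delta$ to a pair $w=Gf$, such that:*

1. *$\mathbb LU_w=f-\big(\int f\omega_0^n\big)\beta$;*
2. *$[Gf]_\tau\le C[f]_\tau$ for all $\tau\geq 0$, with $C$ independent of $\tau$;*
3. *for $h\in\mathfrak h$, the first component of $G(\chi h)$ is $A^{-1}h+O(e^{-\delta t}|h|)$.*

*Proof.* Let $d(\lambda)$ be the dimension of the kernel of $\mathbb L$ on $C^{4,\alpha}_\lambda$. Suppose $U\in C^{4,\alpha}_\delta$ and $\mathbb LU=0$. The volume form decays like $e^{-t}$ and $2\delta<1$, so integration by parts shows that $\nabla^{1,0}U$ is holomorphic.

Near $D$, the normal component of this field is $O(|z|\,|\log|z||^{1+\delta})$ and its other components are $O(|\log|z||^\delta)$. It therefore extends to $X$ and is tangent to $D$, so it vanishes. Thus $d(\delta)=1$.

For $\lambda\in(0,1)$ the operators $e^{-\lambda t}\mathbb Le^{\lambda t}$ form a continuous Fredholm family, of index $d(\lambda)-d(1-\lambda)$. This index is constant and changes sign under $\lambda\mapsto1-\lambda$, so it is zero. Hence the kernel on $C^{4,\alpha}_{1-\delta}$ also consists of constants. There is consequently a unique $U\in C^{4,\alpha}_\delta$ with
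$$\mathbb LU=f-\Big(\int f\omega_0^n\Big)\beta,\qquad\int U\beta\,\omega_0^n=0 .$$
Put $\Xi=\chi\,\Pi\bar U$ and $Gf=(\dot\Xi,U-\Xi)$. Then (1) holds. We claim that, for both signs,
$$|Gf|_\tau\le Ce^{\pm\delta\tau}\|f\|_{C^{0,\alpha}_{\pm\delta}}. \tag{3.2}$$

For the positive sign this follows from the construction. Suppose that $f\in C^{0,\alpha}_{-\delta}$. Since $\delta-\delta_0\le-\delta$, both $\mathbb L(U-\bar U)$ and $\mathbb L_{\rm cyl}(\chi\bar U)$ lie in $C^{0,\alpha}_{-\delta}$ on the end. By (2.2) and the Schauder estimates, $U-\bar U$ lies in $C^{4,\alpha}_{-\delta}$ there.

For $\chi\bar U$ we use the theory of translation-invariant elliptic operators on $\mathbb R\times D$ [MP, LM]. The operator $\mathbb L_{\rm cyl}$ is invertible at the weights $\pm\delta$, and the two inverses differ by the residue at the simple pole $0$. Thus $\chi\bar U$ is the sum of a $t$-independent element of $\mathfrak h$ and an element of $C^{4,\alpha}_{-\delta}$. All the norms involved are bounded by that of $f$. The $t$-independent term does not contribute to $Gf$ for $t\geq2$, so (3.2) follows.

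To prove (2), use a cut-off to write $f=f_-+f_+$, with $f_-$ supported in $\{t\le\tau+1\}$ and $f_+$ in $\{t\ge\tau\}$. Then $\|f_\pm\|_{C^{0,\alpha}_{\pm\delta}}\le Ce^{\mp\delta\tau}[f]_\tau$, so (3.2) gives $|Gf|_\tau\le C[f]_\tau$. Since $e^{-\delta|t-\tau|}[f]_t\le[f]_\tau$, this implies (2).

To prove (3), put $\xi_0=A^{-1}h$ and solve $\mathbb L_Dv=h-\mathbb L'(0)\xi_0$ with $v\in\mathfrak h^\perp$. Then $\mathbb L_{\rm cyl}(t\xi_0+v)=h$. So $U_1=\chi\cdot(t\xi_0+v)$ satisfies $\mathbb LU_1=\chi h+e$, with $\|e\|_{C^{0,\alpha}_{-\delta}}\le C|h|$. The first component of $G(\mathbb LU_1)$ equals $\xi_0$ for $t\ge2$, and (3.2) controls $Ge$. ∎

### 3.2. Metrics with a moving cross-section

Let $r>0$ be small. Call $w=(\xi,u)$ *admissible* if $\|w\|\le r$ and the solution of (2.3) with $x(0)=x_s$ satisfies $|x(t)|\le r$ for all $t\geq0$.

For admissible $w$, let $\tilde f_t$ be the flow on $\Sigma$ of the horizontal lift of $Y(x(t),\xi(t))$. On the end, define
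$$F(t,y)=(t,\tilde f_t(y)),\qquad\Psi=\int_0^t\xi(\tau)\circ f_\tau\,d\tau+\chi(t)\,\varphi_{x(t)}\circ f_t .$$
We extend $F$ by the identity and $\Psi$ by zero. For $t\ge2$, $\Psi$ is the potential $\psi_t$ of (2.4). If $x=0$ and $\xi$ is constant, $\psi_t$ is the potential used by Addison [Ad]. Set
$$\omega(w)=\omega_s+dd^c_{J_s}(\Psi+u\circ F),\qquad\mathcal S_s(w)=\mathrm{Scal}(\omega(w))\circ F^{-1}-\widehat S .$$

From now on, the constants $C$ and $c$ are independent of $r$, $s$, $w$ and $\tau$, until $r$ and $s$ are fixed in §4.3.

**Proposition 3.3.** *Let $r$ be sufficiently small, and let $s$ be sufficiently small in terms of $r$. For every admissible $w$, the pair $F_*(J_s,\omega(w))$ is within $Cr$ of $(J_0,\omega_0)$ in $C^{2,\alpha}_0$. In particular, $\omega(w)$ is a complete Kähler metric of bounded curvature. Moreover,*
$$\mathcal S_s(w)=\chi\,\mu(x(t))-\mathbb LU_w+N_s(w),\qquad|N_s(w)|_\tau\le C\big(r|w|_\tau+r^2e^{-\delta\tau}\big). \tag{3.3}$$

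It is essential that the first error term involves the local norm $|w|_\tau$, rather than $\|w\|$.

*Proof.* We separate a local model, which depends on $x$ and $w$ only at the given value of $t$, from an exponentially small remainder.

*Step 1: the pushed-forward structure.* For a one-form $\theta$ on $D$ put $\theta^\natural=\theta-\theta(Y)\,dt$, and extend $\natural$ multiplicatively to all forms. Then $F_*(f_t^*\theta)=\theta^\natural$. Let $J^{\rm mod}$ be the almost complex structure that sends $dt$ to $\vartheta$ and $\theta^\natural$ to $(I_{x(t)}\theta)^\natural$. With $k=k(x(t),\xi(t))$, put
$$\omega^{\rm mod}=\big(a+\partial_tk+Yk-k\big)\,dt\wedge\vartheta+dt\wedge d^c_{I_x}k+(d_Dk)^\natural\wedge\vartheta+\sigma_x^\natural .$$

The form $F^*\vartheta-\vartheta$ is $e^{-t}$ times a $t$-dependent form pulled back from $D$. Together with (2.1), (2.4) and (2.6), this gives, for $t\ge2$,
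$$F_*J_s=J^{\rm mod}+e_1,\qquad F_*(\omega_s+dd^c\Psi)=\omega^{\rm mod}+e_2. \tag{3.4}$$
Every term of $e_1$ and $e_2$ contains a factor that is the composition with $F^{-1}$ of a smooth tensor of size $O(e^{-\delta_0t})$. The remaining factors are bounded, or are derivatives of $F^{\pm1}$ and $\Psi$.

The vector field $Y$ and its derivatives are $O(r)$. By Gronwall's inequality, the derivatives of $\tilde f_t^{\pm1}$, $F^{\pm1}$ and $\Psi$ that occur are therefore bounded by $C(1+t)^Ce^{Crt}$. Since $\delta_0\ge4\delta$, for small $r$ we obtain
$$\|e_1\|_{C^{3,\alpha}(M_\tau)}+\|e_2\|_{C^{2,\alpha}(M_\tau)}\le Ce^{-2\delta\tau}\qquad(\tau\ge 3). \tag{3.5}$$

We record how these tensors depend on the parameters. No derivatives are lost in the compositions, because $F$ preserves $t$ and all the data in (3.4) are smooth along $\Sigma$.

(a) As $s\to0$, we have $x(t)\to0$ on bounded intervals. The tensors in (3.4) then converge to their values at $s=0$ on compact sets, in the Hölder norms above and uniformly in $w$.

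(b) If $s=0$, then $x\equiv0$ and every $w$ with $\|w\|\le r$ is admissible. Replace $\xi$ by $\lambda\xi$, with $\lambda\in[0,1]$, and differentiate the flow equations in $\lambda$. This gives linear equations whose coefficients and forcing terms carry a factor $O(r)$. Each $\lambda$-derivative thus multiplies the Gronwall bound by at most $Cr(1+t)^Ce^{Crt}$. Hence, for $j\le2$, the tensors $\partial_\lambda^je_i$ satisfy (3.5) with an additional factor $r^j$. On compact sets, the $j$-th $\lambda$-derivatives of the left sides of (3.4) are $O(r^j)$.

The pair $(J^{\rm mod},\omega^{\rm mod})$ is within $Cr$ of its value at $x=0$, $\xi=0$. The first assertion of the proposition now follows from (3.5), (a) and (b).

*Step 2: the local model.* Consider the scalar curvature of the symmetric part of
$$(\omega^{\rm mod}+dd^c_{J^{\rm mod}}u)(\cdot,J^{\rm mod}\cdot).$$
Compute it in a coframe consisting of $dt$, $\vartheta$ and a coframe of $D$, and eliminate the derivatives of $x$ using (2.3). Since $d\vartheta=-dt\wedge\vartheta+e^{-t}d\eta$, the result is a smooth function of the point of $D$, of $x$, of the 3-jet of $\xi$, of the 4-jet of $u$, and of $e^{-t}\in[0,1]$.

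Let $Q(x,w)$ be obtained by setting this last variable to zero and subtracting $\widehat S$. For integrable $x$,
$$Q(x,0)=\mathrm{Scal}(\sigma_x,I_x)-2/a-\widehat S=\mu(x).$$
Let $Q'$ be the derivative of $Q$ in $w$ at $(0,0)$. Taylor's formula gives
$$\big|\chi\big(Q(x,w)-\mu(x)-Q'w\big)\big|_\tau\le Cr|w|_\tau. \tag{3.6}$$

*Step 3: the remainder.* Put $R_s(w)=\mathcal S_s(w)-\chi Q(x,w)$. For $t\geq2$, this is a smooth function of the preceding variables and of the jets of $e_1$ and $e_2$. It vanishes when $e_1$, $e_2$ and $e^{-t}$ are set to zero. Thus $|R_s(w)|_\tau\le Ce^{-2\delta\tau}$.

Use this bound for large $\tau$, and (a) on the remaining compact set. For $s$ small in terms of $r$, we obtain
$$|R_s(w)-R_0(w)|_\tau\le r^2e^{-\delta\tau}. \tag{3.7}$$

We have $R_0(0)=0$, and (b) gives $|\partial_\lambda^2R_0(\lambda w)|_\tau\le Cr^2e^{-2\delta\tau}$. Writing $R_0'$ for the derivative at zero, we get
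$$|R_0(w)-R_0'w|_\tau\le Cr^2e^{-2\delta\tau}. \tag{3.8}$$

Finally, $\chi Q'w+R_0'w$ is the derivative of $\mathcal S_0$ at zero. The first variation of the potential is $U_w$. The variation of $F^{-1}$ does not contribute, because $\mathrm{Scal}(\omega_0)$ is constant. This derivative is therefore $-\mathbb LU_w$. Adding (3.6), (3.7) and (3.8) proves (3.3). ∎

## 4. Complete cscK metrics on deformations

Throughout §4.1 and §4.2, $r$ is small, and $s$ is so small that Proposition 3.3 applies and $|x_s|\le r^2$.

### 4.1. A truncated equation

Let $\gamma(x)=\gamma_0(|x|/r)$, where $\gamma_0$ is a fixed cut-off function with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $\mathcal B$ be the set of pairs with $\|w\|\le r/2$. For $w=(\xi,u)\in\mathcal B$, solve
$$\dot x=\gamma(x)B_{\xi(t)}x,\qquad x(0)=x_s,$$
and put $w^\gamma=(\gamma(x(t))\xi,u)$.

We have $|x(t)|\le r$. The derivatives of $t\mapsto\gamma(x(t))$ are $O(r)$, because those of $x/r$ are. Hence $|w^\gamma|_\tau\le2|w|_\tau$, and $w^\gamma$ is admissible, with associated path $x(t)$. Define
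$$T(w)=G\big(\chi\,\mu(x(t))+N_s(w^\gamma)\big).$$

**Lemma 4.1.** *The map $T$ has a fixed point in $\mathcal B$.*

*Proof.* The argument of $G$ is $O(r^2)$ in $C^{0,\alpha}_0$. By Proposition 3.2, $\|T(w)\|\le Cr^2\le r/2$.

Give $\mathcal B$ the topology of local $C^3\times C^4$ convergence, in which it is convex and compact. If $w_j\to w$, the corresponding arguments of $G$ converge locally uniformly and are bounded in $C^{0,\alpha}_0$. They therefore converge in $C^{0,\alpha'}_\delta$ for $0<\alpha'<\alpha$. Estimate (3.2) with exponent $\alpha'$ shows that $T(w_j)\to T(w)$. The Schauder–Tychonoff theorem applies. ∎

### 4.2. The moment map flow along the cusp

Let $w=(\xi,u)$ be a fixed point, with path $x(t)$, and put $m(t)=\mu(x(t))$.

**Proposition 4.2.** *For all $\tau\ge0$,*
$$[w]_\tau\le C\big(|m(\tau)|+r^2e^{-\delta\tau}\big), \tag{4.1}$$
$$|\xi(\tau)-A^{-1}m(\tau)|\le C\big(r|m(\tau)|+r^2e^{-\delta\tau}\big). \tag{4.2}$$

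*Proof.* Since $d\mu=O(|x|)$ and $|\dot x|\le C|x||\xi|$, we have $|\dot m|\le Cr^2|\xi|$. Integrating from $\tau$ gives
$$\big|\chi\cdot(m-m(\tau))\big|_t\le Cr^2e^{\delta|t-\tau|}[w]_\tau .$$
Together with (3.3), this lets us write the fixed point equation as
$$w=G\big(\chi\,m(\tau)\big)+Gf,\qquad[f]_\tau\le C\big(r[w]_\tau+r^2e^{-\delta\tau}\big),$$
where $m(\tau)$ is now a fixed element of $\mathfrak h$. Proposition 3.2(2) gives
$$[w]_\tau\le C\big(|m(\tau)|+r[w]_\tau+r^2e^{-\delta\tau}\big).$$
As $[w]_\tau$ is finite and $r$ is small, (4.1) follows.

By Proposition 3.2(2) and (3),
$$|\xi(\tau)-A^{-1}m(\tau)|\le Ce^{-\delta\tau}|m(\tau)|+C[f]_\tau .$$
Now use (4.1) and $|m|\le Cr^2$ to obtain (4.2). ∎

Without its error term, (4.2) would say that $\dot x=B_{A^{-1}\mu(x)}x$ wherever $\gamma=1$. This is a moment map flow for the inner product defined by $A$. Because $A$ is positive, the K-energy decreases along this flow as one moves into the cusp. The next proposition shows that this is enough to control the true path.

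**Proposition 4.3.** *We have $|x(t)|\le Cr^2$ for all $t$, and $\int_0^\infty|m|^2dt<\infty$. In particular, $w^\gamma=w$.*

*Proof.* Apply (2.5) to the velocity $\gamma\xi$, and insert (4.2). Since $A^{-1}$ is positive definite, for small $r$ we obtain
$$\frac d{dt}E(x(t))\le\gamma(x(t))\big(-c|m(t)|^2+Cr^4e^{-2\delta t}\big), \tag{4.3}$$
with $c>0$. Hence $E(x(t))\le E(x_s)+Cr^4\le Cr^4$. By Lemma 2.3, $|x(t)|\le Cr^2<r/2$, so $\gamma(x(t))=1$ for all $t$. Integrating (4.3) and using $E\ge0$ shows that $m$ is square integrable. ∎

**Proposition 4.4.** *The metric $\varpi_s=\omega(w)$ is smooth, has scalar curvature $\widehat S$, and satisfies $\int_M\varpi_s^n=\Omega^n$.*

*Proof.* By (3.3), Proposition 3.2(1) and Proposition 4.3, we have $\mathcal S_s(w)=c_1\beta$ for some constant $c_1$. Since $F$ is the identity on the support of $\beta$, this reads $\mathrm{Scal}(\varpi_s)=\widehat S+c_1\beta$. The metric is smooth by elliptic regularity. It remains to compute the volume and to show that $c_1=0$.

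Write $\varpi_s=\kappa_s+dd^c\phi$, where $\phi=O(1+|t|)$ by construction. Write also $\varpi_s^n=e^b\,dV/|\mathsf s|^2$, where $dV$ is a smooth volume form on $X$ and $\mathsf s$ is a defining section of $D_s$, measured with a smooth Hermitian metric. Then $\mathrm{Ric}(\varpi_s)+\frac12dd^cb$ extends to a smooth form in the class $2\pi(c_1(X)-[D])$.

By Step 1 of Proposition 3.3, the forms $d\phi$, $db$ and $\varpi_s$ have norm at most $C(1+t)^Ce^{Crt}$ on the end. The hypersurface $\{t=\tau\}$ has volume $O(e^{-\tau})$. For small $r$, the boundary terms in Stokes' theorem therefore tend to zero, and
$$\int_M\varpi_s^n=\Omega^n,\qquad\int_M\mathrm{Ric}(\varpi_s)\wedge\varpi_s^{n-1}=2\pi\big(c_1(X)-[D]\big)\cdot\Omega^{n-1}.$$
The same formulas hold for $\omega_0$. The mean scalar curvature of $\varpi_s$ is thus $\widehat S$, which forces the constant $c_1$ to vanish. ∎

### 4.3. The cross-section at infinity

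We now fix $r$ and $s$ as above. A Kähler structure is *adjacent* to a Kähler class if it is a smooth limit, modulo diffeomorphisms, of metrics in that class. We use the following uniqueness theorem.

**Theorem 4.5** (Chen–Sun [CS, Theorem 1.6]). *Any two cscK structures adjacent to an integral Kähler class on a compact manifold are isomorphic.*

*Proof of Theorem 1.1.* Propositions 3.3 and 4.4 give the metric $\varpi_s$.

The function $m$ is Lipschitz and square integrable, so $m(t)\to0$. By (4.1), $|w|_\tau\to0$. Formulas (3.4) and (3.5) then give
$$F_*J_s=\hat J(I_{x(t)})+o(1),\qquad F_*\varpi_s=a\,dt\wedge\vartheta+\sigma_{x(t)}+o(1) \tag{4.4}$$
in $C^{2,\alpha}(M_\tau)$ as $\tau\to\infty$.

By (2.4), each $(I_{x(t)},\sigma_{x(t)})$ is isomorphic to a metric on $D_s$ in the class $\Omega|_{D_s}$. The path $x(t)$ stays in a compact subset of $V^{\rm int}$, and $\mu$ vanishes on its set $\Lambda$ of limit points. So for $y\in\Lambda$, the structure $(I_y,\sigma_y)$ is cscK and adjacent to $\Omega|_{D_s}$. This proves (1).

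Now let $\Omega|_D$ be rational. The limit is unique by Theorem 4.5. In the list in (2), the first condition implies the second, and the second implies the third by Theorem 2.1. Assume that $D_s$ is cscK. We must show that $\varpi_s$ is of Poincaré type.

By Theorem 4.5, $(D,I_y)\cong D_s$ for every $y\in\Lambda$. Fix such a $y$, and let $\mathfrak h_y$ be the space of Killing potentials of $(I_y,\sigma_y)$. Since this metric is cscK, $\mathfrak h_y\otimes\mathbb C$ is its full space of holomorphy potentials. For $x=x(t)$ close to $y$, the implicit function theorem gives a function $v_x$ with
$$h_x:=\mathrm{Scal}(\sigma_x+dd^cv_x,I_x)-\widehat S_D\in\mathfrak h_y,\qquad\|v_x\|_{C^{4,\alpha}}\le C|\mu(x)| .$$

As $(D,I_x)\cong(D,I_y)$, the space of holomorphy potentials of $\sigma_x+dd^cv_x$ has the same dimension as $\mathfrak h_y\otimes\mathbb C$. By elliptic estimates, it converges to $\mathfrak h_y\otimes\mathbb C$ as $x\to y$. The Futaki invariant of $D_s$ vanishes, so $h_x$ is orthogonal to this space. Hence $h_x=0$ for $x$ close to $y$.

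Thus $\sigma_x+dd^cv_x$ is cscK, and its K-energy differs from that of $\sigma_x$ by $O(|\mu(x)|^2)$. All cscK metrics in a class have the same K-energy, since they minimise it [BB]. By Lemma 2.3 and the compactness of $\Lambda$, there is a constant $E_\infty$ such that
$$|E(x(t))-E_\infty|\le C|m(t)|^2\qquad\text{for large }t.$$

Put $q(t)=\int_t^\infty|m|^2$. Integrating (4.3) from $t$ to infinity gives $q\le-C\dot q+Ce^{-2\delta t}$, so $q$ decays exponentially. So does $m$, because it is Lipschitz, and so does $|w|_\tau$, by (4.1).

It follows that $f_t$ converges smoothly to a diffeomorphism, and that $F^{\pm1}$ have bounded derivatives up to order $(4,\alpha)$. Hence $\varpi_s$ is uniformly equivalent to $\omega_s$, and the relative potential $\Psi+u\circ F$ lies in $C^{4,\alpha}_0$. The Schauder estimates for the cscK equation in quasi-coordinates bound all its higher derivatives. Therefore $\varpi_s$ is of Poincaré type. ∎

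**Remark 4.6.** If $D_s$ is not cscK, the approach to constant scalar curvature along the cross-sections is slow:
$$\int_0^\infty|m|^2\,dt<\infty\qquad\text{but}\qquad\int_0^\infty|m|\,dt=\infty .$$
Indeed, if $m$ were integrable, then $\xi$ would be integrable by (4.1). Both $x(t)$ and $f_t$ would then converge, and (2.4) would give a cscK metric on $D_s$. So the exponential convergence of Theorem 2.1 also fails for these metrics.

### 4.4. Semistable divisors

To produce pairs satisfying the hypotheses of Theorem 1.1, we use Sektnan's blow-up theorem. We state it for a cscK metric and the trivial torus. Its condition on extremal vector fields then holds because both fields are zero.

**Theorem 4.7** (Sektnan [Se, Theorem 1.3]). *Let $\omega$ be a cscK metric of Poincaré type on $X'\setminus D'$, in the class $\Omega'$. Suppose that it is invariant under a maximal compact group $K'$ of Hamiltonian automorphisms of the pair, with normalised moment map $\mu'$. Let $p_i\in X'\setminus D'$ be finitely many points, and let $a_i>0$. Assume that:*

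- *$\sum a_i^{n-1}\mu'(p_i)=0$;*
- *the $\mu'(p_i)$ span $\mathrm{Lie}(K')^*$;*
- *no nonzero element of $\mathrm{Lie}(K')$ vanishes at all the $p_i$.*

*Then for small $\varepsilon>0$, the complement of $D'$ in the blow-up at the $p_i$ has an extremal metric of Poincaré type in the class $\Omega'-\varepsilon^2\sum a_i[E_i]$, where the $E_i$ are the exceptional divisors.*

*Proof of Theorem 1.2.* Let $(Z_s,L_s)$ be the degeneration of $(Z,L)$. Put $X'=\Gamma\times Z_0$ and $D'=\{p\}\times Z_0$. The product of the complete hyperbolic metric on $\Gamma\setminus\{p\}$ with the cscK metric on $Z_0$ is a cscK metric of Poincaré type. We take for $K'$ the group of Hamiltonian isometries of $Z_0$.

Every nonzero component of $\mu'$ has mean zero, so the origin lies in the interior of the convex hull of the image of $\mu'$. Choose finitely many points $p_i\notin D'$ whose images already have this property. Add further points until no nonzero holomorphic vector field on $X'$ vanishes at all of them. The origin is still in the interior of the convex hull, so it is a combination of all the $\mu'(p_i)$ with positive coefficients.

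Theorem 4.7 gives an extremal metric of Poincaré type on the complement of $D'$ in the blow-up $X_0$. The manifold $X_0$ has no nonzero holomorphic vector fields. The gradient of the scalar curvature is bounded, so it extends to $X_0$ as in the proof of Proposition 3.2, and vanishes. The metric is therefore cscK.

Extend the $p_i$ to local sections of the family $\Gamma\times Z_s$, and blow them up. This gives a deformation $(X_s,D_s)$ with $D_s=\{p\}\times Z_s$. The class remains of type $(1,1)$ and restricts to $c_1(L_s)$ on $D_s$. Theorem 1.1, for small $s\ne0$, gives the required metric. Since $Z_0$ is adjacent to $(Z,c_1(L))$, it is the cross-section at infinity by Theorem 4.5.

For the last assertion, let $\Gamma'$ be a compact curve of genus at least two. Take a non-split extension
$$0\to\mathcal O_{\Gamma'}\to W\to\mathcal O_{\Gamma'}\to0,$$
and let $Z=\mathbb P(W)$. Scaling the extension class degenerates $Z$ to $\Gamma'\times\mathbb P^1$, which is cscK in every Kähler class. So $Z$ is analytically K-semistable, and the construction gives a complete cscK metric on the complement of $Z$ in a projective threefold.

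The endomorphisms of $W$ are spanned by the identity and one nilpotent element. Hence $\mathrm{Aut}_0(Z)$ is the additive group $\mathbb C$. It is not reductive, so $Z$ has no cscK metric, by the Matsushima–Lichnerowicz theorem. It has no nontrivial compact subgroup, so $Z$ has no extremal metric of nonconstant scalar curvature either. ∎

By Theorem 2.1, the divisor complement in this last example has no extremal metric of Poincaré type in any Kähler class.

## References

Theorem numbers refer to the arXiv versions.

[Ad] E. L. Addison, *A product model for generalizing Poincaré-type Kähler metrics*, arXiv:2112.00097.

[AAS] V. Apostolov, H. Auvray, L. M. Sektnan, *Extremal Kähler Poincaré type metrics on toric varieties*, J. Geom. Anal. 31 (2021); arXiv:1711.08424.

[Au1] H. Auvray, *Metrics of Poincaré type with constant scalar curvature: a topological constraint*, J. London Math. Soc. 87 (2013); arXiv:1110.4548.

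[Au2] H. Auvray, *Asymptotic properties of extremal Kähler metrics of Poincaré type*, Proc. London Math. Soc. 115 (2017); arXiv:1401.0123.

[BB] R. Berman, B. Berndtsson, *Convexity of the K-energy on the space of Kähler metrics and uniqueness of extremal metrics*, J. Amer. Math. Soc. 30 (2017).

[BDL] R. Berman, T. Darvas, C. H. Lu, *Regularity of weak minimizers of the K-energy and applications to properness and K-stability*, Ann. Sci. Éc. Norm. Supér. 53 (2020).

[CS] X. Chen, S. Sun, *Calabi flow, geodesic rays, and uniqueness of constant scalar curvature Kähler metrics*, Ann. of Math. 180 (2014); arXiv:1004.2012.

[DH] R. Dervan, M. Hallam, *The universal structure of moment maps in complex geometry*, arXiv:2304.01149.

[Do1] S. K. Donaldson, *Remarks on gauge theory, complex geometry and 4-manifold topology*, in Fields Medallists' Lectures, World Scientific, 1997.

[Do2] S. K. Donaldson, *Scalar curvature and stability of toric varieties*, J. Differential Geom. 62 (2002).

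[Fu] A. Fujiki, *Moduli space of polarized algebraic manifolds and Kähler metrics*, Sugaku Expositions 5 (1992).

[Ko] R. Kobayashi, *Kähler–Einstein metric on an open algebraic manifold*, Osaka J. Math. 21 (1984).

[Ku] M. Kuranishi, *New proof for the existence of locally complete families of complex structures*, in Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.

[LS] C. LeBrun, S. R. Simanca, *Extremal Kähler metrics and complex deformation theory*, Geom. Funct. Anal. 4 (1994).

[LM] R. Lockhart, R. McOwen, *Elliptic differential operators on noncompact manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985).

[MP] V. G. Maz'ya, B. A. Plamenevskiĭ, *Estimates in $L_p$ and in Hölder classes and the Miranda–Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary*, Math. Nachr. 81 (1978).

[Or] A. Ortu, *Moment maps and stability of holomorphic submersions*, arXiv:2407.03246.

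[Se] L. M. Sektnan, *Blowing up extremal Poincaré type manifolds*, Math. Res. Lett. 30 (2023); arXiv:1811.12584.

[SS] L. M. Sektnan, C. Spotti, *Extremal metrics on the total space of destabilising test configurations*, arXiv:2110.07496.

[SZ] S. Sun, J. Zhang, *No semistability at infinity for Calabi–Yau metrics asymptotic to cones*, Invent. Math. 233 (2023); arXiv:2208.05098.

[Sz1] G. Székelyhidi, *Extremal metrics and K-stability*, PhD thesis, Imperial College London, 2006.

[Sz2] G. Székelyhidi, *The Kähler–Ricci flow and K-polystability*, Amer. J. Math. 132 (2010); arXiv:0803.1613.

[TY] G. Tian, S.-T. Yau, *Existence of Kähler–Einstein metrics on complete Kähler manifolds and their applications to algebraic geometry*, in Mathematical Aspects of String Theory, World Scientific, 1987.
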